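\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Laplace spectra do not detect fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two closed hyperbolic $3$-manifolds that have equal Laplace spectra in all degrees and isomorphic integral homology, and of which exactly one fibers over the circle.
\end{abstract}

\maketitle

\section*{Introduction}

From the spectra of the Laplacians on the differential forms of a closed orientable hyperbolic $3$-manifold one can read off its volume, its Betti numbers and the lengths of its closed geodesics. One cannot recover the manifold itself \cite{Vi,Re}, nor the order of the torsion in its homology \cite{BP1,BP2}, nor its rational cohomology ring \cite{Te}. The general problem of deciding which invariants are spectral is stated in \cite[\S1]{BP1}.

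To our knowledge this problem has remained open for the property of fibering over the circle. Every closed hyperbolic $3$-manifold has a finite cover with this property \cite{Ag}, and the finite quotients of the fundamental group do detect it \cite{Ja}.

\begin{theorem}\label{main}
There are two closed orientable hyperbolic $3$-manifolds, with the same spectrum on $p$-forms for every $p$ and the same complex length spectrum, such that one fibers over the circle and the other does not.
\end{theorem}

Subgroups $H$ and $H'$ of a finite group $G$ are called \emph{almost conjugate} if the $G$-modules $\C[G/H]$ and $\C[G/H']$ are isomorphic. Suppose that this holds and that $G$ acts freely, by orientation-preserving isometries, on a closed oriented hyperbolic $3$-manifold $M$. By Sunada's theorem \cite{Su} (see also \cite{BP1,Re}), the quotients $M/H$ and $M/H'$ then have the same spectrum on $p$-forms for every $p$ and the same complex length spectrum, with multiplicities.

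For a standard example, let $G$ be the group of invertible affine maps $x\mapsto ax+b$ of $\Z/8\Z$. Let $H$ be the stabilizer of $0$, and let $H'$ consist of the four maps $\pm x$ and $\pm3x+4$. Each element of $H'$ has a fixed point, so it is conjugate to the element of $H$ with the same linear part. Hence $H$ and $H'$ are almost conjugate. They are not conjugate, because $H'$ has no common fixed point.

We shall determine all the ways in which fibering can be distributed among the quotients of a free action. A finite cover of a fibered manifold is fibered, so the set of subgroups $H$ for which $M/H$ fibers is closed under conjugation and under passing to subgroups. There is no other restriction.

\begin{theorem}\label{family}
Let $G$ be a finite group, and let $\F$ be a set of subgroups of $G$ that is closed under conjugation and under passing to subgroups. Then $G$ acts freely, by orientation-preserving isometries, on a closed connected oriented hyperbolic $3$-manifold $M$ in such a way that $M/H$ fibers over the circle if and only if $H\in\F$.
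\end{theorem}

To deduce Theorem~\ref{main}, take any $H$ and $H'$ that are almost conjugate but not conjugate, and let $\F$ consist of the subgroups of the conjugates of $H$. Since $H$ and $H'$ have equal order, $H'$ is not in $\F$.

We obtain $M$ by equivariant Dehn surgery, a method that Cooper and Long \cite{CL} and Bartel and Page \cite{BP2} used to prescribe rational homology. Our surgery is done on curves in a fiber of a surface bundle. It destroys the given fibration, and a quotient $M/H$ has some other fibration exactly when none of the surgery curves separates its fiber.

\section*{The construction}

Let $H_1,\dots,H_k$ be the subgroups of $G$ that are not in $\F$. We may assume that $k\ge1$, since we can replace $G$ by $G\times\Z/2\Z$ and keep $\F$. Put $H_0=G$.

Take the following compact connected oriented surfaces: $S_0$, of genus $|H_0|$ with $k$ boundary circles; for $1\le i\le k$, a surface $S_i$ of genus $|H_i|$ with one boundary circle; and for $1\le i\le k$, a surface $R_i$ of genus $1$ with two boundary circles $\gamma_i$ and $\gamma_i'$. Attach $R_i$ to $S_0$ along $\gamma_i$ and to $S_i$ along $\gamma_i'$. The result is a closed oriented surface $\Sigma$. Let $\alpha$ be the union of the $2k$ curves $\gamma_i,\gamma_i'$. They are essential and pairwise non-isotopic, since every piece has positive genus. In the interior of each $R_i$ fix a one-holed torus $T_i$.

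For $0\le i\le k$ choose $|H_i|$ disjoint simple closed curves in the interior of $S_i$ whose union does not separate $S_i$. Label them by the elements of $H_i$, and choose a positive side for each. Cutting $\Sigma$ along all labelled curves leaves a connected surface. Take one sheet, a copy of this surface, for each $g\in G$. Along a curve with label $h$, glue the negative side in sheet $g$ to the positive side in sheet $gh$. We obtain a surface $\widetilde\Sigma$ on which $G$ acts freely from the left, with quotient $\Sigma$.

For a subgroup $H$, the quotient $\Sigma_H$ of $\widetilde\Sigma$ by $H$ has one sheet for each coset $Hg$. In particular it contains one copy of $R_i$, and of $T_i$, for each coset and each $i$.

\begin{lemma}\label{curves}
\textup{(a)} Let $H\in\F$, and let $R$ be a copy of some $R_i$ in $\Sigma_H$. Then there is a closed curve in $\Sigma_H$ that crosses each boundary circle of $R$ exactly once and avoids all copies of $T_1,\dots,T_k$.

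\textup{(b)} If $H=H_i$ with $i\ge1$, then some copy of $R_i$ in $\Sigma_H$ is adjacent to a subsurface that maps homeomorphically onto $S_i$.
\end{lemma}

\begin{proof}
The components of the preimage of $S_i$ correspond to the orbits of $H_i$ acting on the cosets $Hg$ by right multiplication. So the preimage of $S_0$ is connected, and therefore $\Sigma_H$ is connected. The coset $Hg$ is fixed by $H_i$ if and only if $gH_ig^{-1}\subset H$. Taking $g=1$ gives (b).

If $H\in\F$, then no conjugate of $H_i$ lies in $H$ for $i\ge1$. The component over $S_i$ that is adjacent to $R$ is thus also adjacent to a second copy of $R_i$. Start over $S_0$, pass through $R$ and this component, and return through the second copy. This can be done away from the one-holed tori, since $R_i-T_i$ is connected.
\end{proof}

Next we choose the monodromy. Let $f$ be a diffeomorphism of $\Sigma$ that is supported in the interior of $\bigcup T_i$ and acts as $-1$ on each $H_1(T_i;\Z)$.

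We also need an essential simple closed curve $\beta\subset\Sigma$ with two properties:
\begin{enumerate}
\item its preimage in $\widetilde\Sigma$ consists of $|G|$ curves, each null-homologous;
\item no essential simple closed curve in $\Sigma$ can be isotoped off $\gamma_1$ and also be isotoped off $\beta$.
\end{enumerate}
The curve $\partial T_1$ satisfies (1). Let $u$ be a pseudo-Anosov homeomorphism of $\Sigma$. The group $\pi_1\Sigma$ has finitely many subgroups of index $|G|$, so after passing to a power we may assume that $u$ lifts to $\widetilde\Sigma$. Then $u^m(\partial T_1)$ satisfies (1) for all $m$. Its distance from $\gamma_1$ in the curve complex tends to infinity with $m$ \cite{MM}, and (2) holds as soon as this distance is at least $3$. This gives $\beta$.

Let $\tau$ be a Dehn twist about $\beta$, and put $\psi=f\tau^r$ for an integer $r$ to be chosen below. The covering $\widetilde\Sigma\to\Sigma$ is trivial over each $T_i$, and by (1) it is trivial over an annulus around $\beta$. We lift $f$ and $\tau$ by letting them act on every copy of their supports. These lifts commute with $G$, so they induce diffeomorphisms $f_H$, $\tau_H$ and $\psi_H=f_H\tau_H^r$ of $\Sigma_H$. By (1), $\tau_H$ is a product of twists about null-homologous curves. Hence
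\begin{equation}\label{action}
\psi_H\text{ and }f_H\text{ act in the same way on }H_1(\Sigma_H;\Z).\tag{$*$}
\end{equation}

Form the mapping torus
\[
N=\Sigma\times[0,1]\,/\,(x,1)\sim(\psi(x),0).
\]
Let $X$ be the complement in $N$ of an open tubular neighborhood of the link $L=\alpha\times\{0\}$. We keep the name $R_i$ for the part of $R_i\times\{0\}$ that lies in $X$. It is a properly embedded oriented surface. Write $\partial R_i=\lambda_i+\lambda_i'$, where $\lambda_i$ and $\lambda_i'$ are longitudes of $\gamma_i$ and $\gamma_i'$. Orient the meridians $\mu_i$ and $\mu_i'$ so that each has intersection number $+1$ with $R_i$. For an integer $n\ge2$, let $B$ be the closed oriented manifold obtained by filling $X$ along the slopes
\[
n\mu_i-\lambda_i\quad\text{and}\quad n\mu_i'+\lambda_i'\qquad(1\le i\le k).
\]

The mapping torus of the lift of $\psi$ to $\widetilde\Sigma$ is a connected regular cover of $N$ with group $G$. This cover is trivial over the tubular neighborhood of $L$. Its restriction to $X$ therefore extends to a connected regular cover $M\to B$ with group $G$.

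The quotient $M/H$ has the same description as $B$. Let $N_H$ be the mapping torus of $\psi_H$, and let $X_H\subset N_H$ be the preimage of $X$. Each copy $R$ of an $R_i$ in $X_H$ joins two boundary tori, with bases $\mu_R,\lambda_R$ and $\mu_R',\lambda_R'$, and each boundary torus meets just one such copy. We obtain $M/H$ from $X_H$ by filling along all the slopes $n\mu_R-\lambda_R$ and $n\mu_R'+\lambda_R'$. Note that $X_H$ does not depend on $n$.

\section*{Proof of Theorem \ref{family}}

We show that $B$ is hyperbolic for suitable $r$ and $n$, and then we decide which quotients fiber.

Two theorems of Thurston \cite{Th2} are needed. The first concerns a compact orientable irreducible $3$-manifold whose boundary is a non-empty union of tori. If it is not Seifert fibered and all its incompressible tori are boundary parallel, then its interior has a complete hyperbolic metric of finite volume. The second says that one can exclude finitely many slopes on each boundary torus of such a manifold so that all remaining Dehn fillings are hyperbolic. The following use of these theorems is of a familiar kind; compare \cite{LM}.

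\begin{lemma}\label{hyp}
One can choose $r$ so that $B$ is hyperbolic for all large $n$.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of $(\alpha\times\{0\})\cup(\beta\times\{\frac12\})$ in the mapping torus of $f$. Let $P$ be the part of $\Sigma\times\{0,\frac12\}$ that lies in $E$. The components of $P$ are $\pi_1$-injective. Cutting $E$ along $P$ leaves two copies of $\Sigma\times[0,1]$. In each copy, $P$ occupies the complement of a neighborhood of $\alpha$ at one end and the complement of a neighborhood of $\beta$ at the other. Both copies are irreducible, so $E$ is irreducible.

Let $W$ be an incompressible torus in $E$, isotoped to meet $P$ transversally in as few circles as possible. These circles are essential in $W$ and in $P$. There is at least one, since $\pi_1\Sigma$ does not contain $\Z^2$. Thus $P$ cuts $W$ into incompressible annuli. By (2), none of them joins the two ends of a copy of $\Sigma\times[0,1]$. By \cite[Corollary 3.2]{Wa}, each such annulus $A$ is then parallel to an annulus $A'$ in one end.

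If $A'$ lay in $P$, we could push $A$ across $P$ and reduce the number of circles. So $A'$ contains a component $c$ of $\alpha$ or $\beta$. It contains only one, because the components of $\alpha$ are pairwise non-isotopic. Consecutive annuli of $W$ share a circle isotopic to $c$, so $c$ is the same for all of them. On each side of the level surface the annuli are disjoint, and hence nested around $c$. It follows that $W$ lies in a regular neighborhood of $c$ that misses the other components of the link. Therefore $W$ is boundary parallel.

Suppose that $E$ were Seifert fibered. As all its incompressible tori are boundary parallel, its base would be a disk with at most two cone points, an annulus with at most one, or a pair of pants or M\"obius band with none. This would give $b_1(E)\le3$. But $H_1(E;\Z)$ maps onto the first homology of the mapping torus of $f$, which has rank at least $5$ because $f$ is the identity on $S_0$ and $S_1$. So $E$ is hyperbolic.

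Let $\mu$ and $\lambda$ be the meridian of $\beta\times\{\frac12\}$ and its longitude in the fiber. With suitable orientations, filling $E$ along $\mu+r\lambda$ amounts to regluing the fiber $\Sigma\times\{\frac12\}$ by $\tau^r$, so it produces $X$. Choose $r$ so that this slope is not excluded. For large $n$ the slopes $n\mu_i-\lambda_i$ and $n\mu_i'+\lambda_i'$ are not excluded either.
\end{proof}

Fix this $r$. The next proof perturbs a closed $1$-form without zeros, as in the work of Tischler \cite{Ti} and Thurston \cite{Th3}.

\begin{lemma}\label{fibers}
If $H\in\F$, then $M/H$ fibers over the circle for all large $n$.
\end{lemma}

\begin{proof}
The curves of Lemma~\ref{curves}(a) are fixed by $f_H$. By \eqref{action}, their Poincar\'e duals are $\psi_H$-invariant classes in $H^1(\Sigma_H;\Z)$. For each curve over $\alpha$, one of these classes is non-zero on it. So some integer combination of them is non-zero on all curves over $\alpha$. Being invariant, it extends to an integral class on $N_H$ by the Wang sequence. Represent this class by a closed $1$-form $\omega$.

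Write the tubular neighborhood of each link component as $(\R/\Z)\times D^2$, where the circles $(\R/\Z)\times\{*\}$ lie in fibers, and let $s$ be the first coordinate. On a slightly larger neighborhood, $\omega$ is cohomologous to a non-zero constant multiple of $ds$. After subtracting an exact form we may assume that $\omega$ equals this multiple on the tubular neighborhood itself.

Let $t\colon N_H\to\R/\Z$ be the bundle projection, and put $\theta=a\,dt+\omega$. Choose the integer $a$ so large that $\theta$ has no zeros. Since $dt(\partial/\partial s)=0$, the pullback of $\theta$ to $\partial X_H$ has no zeros either. For each copy $R$, let $c_R$ be the period of $\theta$ on $\lambda_R$. It is a non-zero integer. The meridians bound disks in $N_H$, and $\lambda_R+\lambda_R'$ bounds $R$, so the periods of $\theta$ are
\[
\theta(\mu_R)=\theta(\mu_R')=0,\qquad
\theta(\lambda_R)=c_R,\qquad \theta(\lambda_R')=-c_R.
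\]
Let $\eta$ be a closed $1$-form on $X_H$ whose period on each loop is the intersection number of that loop with the relative cycle $\sum_R c_R R$. Then
\[
\eta(\mu_R)=\eta(\mu_R')=c_R,\qquad \eta(\lambda_R)=\eta(\lambda_R')=0.
\]
The closed form $\theta_n=\theta+\eta/n$ on $X_H$ has rational periods, and
\[
\theta_n(n\mu_R-\lambda_R)=\theta_n(n\mu_R'+\lambda_R')=0.
\]

The forms $\theta$ and $\eta$ do not depend on $n$. By compactness, for large $n$ neither $\theta_n$ nor its pullback to $\partial X_H$ has a zero. Integrating a multiple of $\theta_n$ with integral periods gives a map $X_H\to\R/\Z$ that is a submersion, and is also a submersion on the boundary. By Ehresmann's theorem it is a fiber bundle. On each boundary torus its fibers are unions of essential circles on which $\theta_n$ has period zero. These circles have the filling slope. Capping them off with meridian disks of the attached solid tori extends the bundle to $M/H$.
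\end{proof}

\begin{lemma}\label{nofiber}
If $H\notin\F$, then $M/H$ does not fiber over the circle for any $n\ge2$.
\end{lemma}

\begin{proof}
We have $H=H_i$ for some $i\ge1$. Let $R$ be the copy of $R_i$ given by Lemma~\ref{curves}(b), and let $T$ be the one-holed torus in it. We drop the subscript $R$ from the meridians and longitudes. Let $Y\subset M/H$ be the union of $R$ with the two attached solid tori that it meets. The first homology groups of these solid tori are generated by $\mu$ and $\mu'$, with $\lambda=n\mu$ and $\lambda'=-n\mu'$. In $R$ we have $\lambda+\lambda'=0$. The Mayer--Vietoris sequence gives
\[
H_1(Y;\Z)=H_1(T;\Z)\oplus\frac{\Z\mu\oplus\Z\mu'}{\langle n\mu-n\mu'\rangle}\cong\Z^3\oplus\Z/n\Z.
\]

We claim that the image of this group in $H_1(M/H;\Z)$ is finite. The curve $\lambda'$ is parallel to the boundary of the copy of $S_i$ adjacent to $R$, so it is null-homologous in $X_H$. The same then holds for $\lambda$. Hence $n\mu=n\mu'=0$ in $H_1(M/H;\Z)$.

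Now let $z$ be a cycle in $T$. It is disjoint from the link, so within $X_H$ we can push it off the fiber at level $0$ in either direction. This gives the cycles $z\times\{\frac14\}$ and $\psi_H^{-1}(z)\times\{\frac34\}$. We may take the tubular neighborhood of the link so thin that $\Sigma_H\times[\frac14,\frac34]$ lies in $X_H$. In this product the second cycle is homologous to minus the first, by \eqref{action} and the choice of $f$. So $2z=0$ in $H_1(X_H;\Z)$, and the claim follows.

Suppose that $M/H$ fibers over the circle. We may take the fiber $F$ to be connected; it is a closed orientable surface. By the claim, the associated homomorphism $\pi_1(M/H)\to\Z$ is trivial on $\pi_1Y$. So $Y$ lifts to an embedded copy in the infinite cyclic cover $F\times\R$, which in turn embeds in $S^3$. By Alexander duality,
\[
H^2(Y;\Z)\cong\widetilde H_0(S^3-Y;\Z),
\]
and this group is torsion-free. But by the universal coefficient theorem its torsion subgroup is isomorphic to that of $H_1(Y;\Z)$, which is $\Z/n\Z$. This is a contradiction.
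\end{proof}

Take $n$ large enough for Lemma~\ref{hyp} and for the finitely many instances of Lemma~\ref{fibers}, and lift the hyperbolic metric of $B$ to $M$. Then $G$ acts freely on $M$ by orientation-preserving isometries, and by Lemmas~\ref{fibers} and~\ref{nofiber} the quotient $M/H$ fibers exactly when $H\in\F$. Theorem~\ref{family} follows, and with it Theorem~\ref{main}.

\section*{Integral homology}

Scott \cite{Sc} showed that $G=\mathrm{PSL}_2(\mathbb F_{29})$ has two non-conjugate subgroups $H$ and $H'$, both isomorphic to $A_5$, for which $\Z[G/H]$ and $\Z[G/H']$ are isomorphic $G$-modules. For a free action of $G$ on $M$, Shapiro's lemma then gives
\[
H_*(M/H;\Z)\cong H_*(M/G;\Z[G/H])\cong H_*(M/H';\Z).
\]
This use of Scott's example goes back to \cite{Pr,AKMS}. Apply Theorem~\ref{family} to the set of subgroups of the conjugates of $H$. We find that the two manifolds of Theorem~\ref{main} can be chosen with isomorphic integral homology groups. Thus the spectra and the integral homology together still do not detect fibering.

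These examples also have a consequence in dimension four. For a closed oriented $3$-manifold $Q$, the product $Q\times S^1$ admits a symplectic structure if $Q$ fibers over the circle \cite{Th1}, and only in that case \cite{FV}. Sunada's theorem applies to the action of $G$ on the first factor of $M\times S^1$. So $(M/H)\times S^1$ and $(M/H')\times S^1$ are closed locally symmetric $4$-manifolds with equal spectra in all degrees and isomorphic integral homology, and exactly one of them admits a symplectic structure.

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{AKMS} D. Arapura, J. Katz, D. B. McReynolds and P. Solapurkar, \emph{Integral Gassman equivalence of algebraic and hyperbolic manifolds}, Math. Z. \textbf{291} (2019), 179--194.

\bibitem{BP1} A. Bartel and A. Page, \emph{Torsion homology and regulators of isospectral manifolds}, J. Topol. \textbf{9} (2016), 1237--1256.

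\bibitem{BP2} A. Bartel and A. Page, \emph{Group representations in the homology of $3$-manifolds}, Comment. Math. Helv. \textbf{94} (2019), 67--88.

\bibitem{CL} D. Cooper and D. D. Long, \emph{Free actions of finite groups on rational homology $3$-spheres}, Topology Appl. \textbf{101} (2000), 143--148.

\bibitem{FV} S. Friedl and S. Vidussi, \emph{Twisted Alexander polynomials detect fibered $3$-manifolds}, Ann. of Math. (2) \textbf{173} (2011), 1587--1643.

\bibitem{Ja} A. Jaikin-Zapirain, \emph{Recognition of being fibered for compact $3$-manifolds}, Geom. Topol. \textbf{24} (2020), 409--420.

\bibitem{LM} D. D. Long and H. R. Morton, \emph{Hyperbolic $3$-manifolds and surface automorphisms}, Topology \textbf{25} (1986), 575--583.

\bibitem{MM} H. A. Masur and Y. N. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem{Pr} D. Prasad, \emph{A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, Adv. Math. \textbf{312} (2017), 198--208.

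\bibitem{Re} A. W. Reid, \emph{Isospectrality and commensurability of arithmetic hyperbolic $2$- and $3$-manifolds}, Duke Math. J. \textbf{65} (1992), 215--228.

\bibitem{Sc} L. L. Scott, \emph{Integral equivalence of permutation representations}, Group theory (Granville, OH, 1992), World Scientific, 1993, pp. 262--274.

\bibitem{Su} T. Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. (2) \textbf{121} (1985), 169--186.

\bibitem{Te} A. Tenie, \emph{Strongly isospectral hyperbolic $3$-manifolds with nonisomorphic rational cohomology rings}, arXiv:2111.11454.

\bibitem{Th1} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Th2} W. P. Thurston, \emph{Three-dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. (N.S.) \textbf{6} (1982), 357--381.

\bibitem{Th3} W. P. Thurston, \emph{A norm for the homology of $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339, 99--130.

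\bibitem{Ti} D. Tischler, \emph{On fibering certain foliated manifolds over $S^1$}, Topology \textbf{9} (1970), 153--154.

\bibitem{Vi} M.-F. Vign\'eras, \emph{Vari\'et\'es riemanniennes isospectrales et non isom\'etriques}, Ann. of Math. (2) \textbf{112} (1980), 21--32.

\bibitem{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
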